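# The Cost of Petri Net Reachability Along Context-free Traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reachability in a Petri net with $d$ places when firing sequences must belong to a context-free language of index $k$. Atig and Ganty proved this problem decidable. We show that its level in the fast-growing hierarchy is $\Theta(kd)$ for $d\ge 11$ and $2\le k\le (d-5)/2$. The upper bound holds for all $k$ and $d$, and roughly halves the best known level. The lower bound raises the known hardness of pushdown vector addition systems from a level linear in the dimension to a quadratic one. For one place we remove the restriction on the index: reachability along an arbitrary context-free language is in NEXPTIME, whereas no elementary bound was known even for finite-index languages. In that case doubly exponentially many tokens always suffice and are sometimes needed.

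## 1 Introduction

A recursive program with counters that are never tested for zero can be modelled by a Petri net together with a context-free language (CFL) over its transitions. Verifying the program amounts to asking whether some word of the language leads from one given marking to another. This is the reachability problem for pushdown vector addition systems.

Atig and Ganty [1] decided the question for finite-index CFLs (fiCFLs), whose words can be derived with at most $k$ variables present at a time. They showed it equivalent to reachability in nets with nested zero tests, which Reinhardt had solved [15]. Decidability has since been extended to all CFLs, first for one place by Bizière and Czerwiński [2], and then in general, with a hyper-Ackermannian bound, by Guttenberg, Keskin and Meyer [9].

The complexity is less well understood. The finite-index problem is Ackermann-complete when $d$ and $k$ are part of the input [6, 8, 10]. For fixed parameters, Xue and Fu [17] derive the bound $\mathbf F_{4d(k-1)+2k}$ from the work of Guttenberg, Czerwiński and Lasota [8]. They improve it to $\mathbf F_{2k}$ for one place, and list an elementary bound for that case as open. The best lower bound for many places, even along arbitrary CFLs, is $\mathbf F_h$-hardness with $h/2+6$ places [4]. For one place it is PSPACE-hardness [7].

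Write $\mathrm{Reach}(d,k)$ for the problem with $d$ places and index $k$, and $\mathrm{Reach}(d,\infty)$ for the problem along arbitrary CFLs. Our contribution is the following.

**Theorem 1.**

1. For all $d\ge1$ and $k\ge2$, $\mathrm{Reach}(d,k)$ is in $\mathbf F_{2d(k-1)+3}$.
2. For $m\ge3$ and $2\le k\le m$, $\mathrm{Reach}(2m+5,k)$ is $\mathbf F_h$-hard for $h=km-\frac{(k-1)(k+2)}2$. In particular, $\mathrm{Reach}(2m+5,\infty)$ is $\mathbf F_{(m^2-m+2)/2}$-hard.
3. $\mathrm{Reach}(1,\infty)$ is in NEXPTIME. A positive instance of size $n$ has a witness that never holds more than $2^{2^{\mathrm{poly}(n)}}$ tokens. This token bound is optimal up to the polynomial, already for fiCFLs.

In item 2 we have $h\ge k(m-1)/2$, so items 1 and 2 determine the level up to a constant factor in that range. Item 3 also improves the EXPSPACE bound for one-place coverability [12]. We do not determine the level when $d\ge2$ and $k$ is much larger than $d$.

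We close the introduction with the ideas we borrow. Section 3 is a decomposition in the style of Kosaraju, Lambert and Mayr, with the rank of Leroux and Schmitz [11] and a variant of the asymptotic overapproximations of [8]. The saving comes from treating pumpability by Rackoff's argument [14]. Section 4 adapts the amplifiers of [4, 10]. Its new ingredient is a way to reuse the same places at every index, built on the bracketing device of [1]. In Section 5, the final case distinction and the use of two-counter systems follow Leroux, Sutre and Totzke [12]. The new ingredient there is that a large effect can be lowered to any moderately large value of a suitable residue class.

## 2 Preliminaries

### 2.1 Context-Free Languages and Their Finite-index Approximations

Grammars have productions $X\to YZ$ and $X\to\sigma$, where $\sigma$ is a terminal or $\varepsilon$. Derivation trees are binary. Their nodes are labelled by variables, each leaf also carries some $\sigma$, and the *size* of a tree is its number of leaves.

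The set $L^{(k)}(A)$ consists of the words with a derivation from $A$ whose sentential forms contain at most $k$ variables. A language *has index $k$* if it is given as $L(A)=L^{(k)}(A)$. The annotated grammar of [1] has the productions $X^{[j]}\to\sigma$ for $X\to\sigma$, and
$$X^{[j]}\to Y^{[j-1]}Z^{[j]}\mid Y^{[j]}Z^{[j-1]}\qquad(j\ge1)$$
for $X\to YZ$. It satisfies $L(X^{[j]})=L^{(j+1)}(X)$ [1].

### 2.2 The reachability problem for Petri nets along CFL

Markings of a Petri net (PN) with $d$ places are vectors of $\mathbb N^d$. A transition $t$ leads from $\mathbf m\ge I(t)$ to $\mathbf m-I(t)+O(t)$. We identify $v\in\mathbb Z^d$ with the transition that adds $v$ whenever the result is nonnegative.

An instance of $\mathrm{Reach}(d,k)$ consists of a net, two markings, a grammar over the transitions and a variable $A$. Numbers are in binary. The question is whether some word of $L^{(k)}(A)$ leads from the first marking to the second. For $k=\infty$ we use $L(A)$.

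### 2.3 Complexity classes and two tools

Let $F_1(n)=2n$ and $F_{h+1}(n)=F_h^n(1)$, where exponents denote iteration. Then
$$F_h^t(s)\le F_{h+1}(s+t).\tag{1}$$
For $h\ge3$, the class $\mathbf F_h$ contains the problems solvable in time $F_h(p(n))$, with $p$ a fixed iterate of $F_{h-1}$. Hardness refers to reductions running in such a time $p$ [16].

**Theorem 2** (Pottier [13]). Consider $p$ linear equations in $q$ unknowns over $\mathbb N$, with integer entries of absolute value at most $N$. Let $B=(1+(q+1)N)^p$. The minimal nonzero homogeneous solutions have norm at most $B$. Every solution is a solution of norm at most $B$ plus a sum of minimal homogeneous solutions.

A *2-VASS* is a finite automaton that adds vectors of $\mathbb Z^2$ to two nonnegative counters.

**Theorem 3** (Blondin et al. [3, Theorem 1]). Consider a 2-VASS with at most $N$ states and updates of norm at most $N$. Any two configurations connected by a run are connected by a run of the form $\alpha_0\beta_1^{i_1}\alpha_1\cdots\beta_r^{i_r}\alpha_r$, where the $\beta_j$ are cycles and $\alpha_0\beta_1\alpha_1\cdots\beta_r\alpha_r$ has length polynomial in $N$.

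## 3 From PN reachability along fiCFL to bounded search

In this section we bound the size of a smallest witness. All dimensions are constants. A *constraint* is an existential Presburger formula, and every set $R\subseteq\mathbb N^m$ below assigns a *cost* to each of its elements.

Let $f$ be nondecreasing with $f(s)\ge2^s$. A quantity is *small* in $s$ if it is at most $f^c(s)$, where $c$ depends only on the dimension. Elementary functions of small quantities are small.

**Part 1.** We first define the property that we propagate from one index to the next. A linear set is given by a base and a list of periods, and its size is measured in unary. Its *dimension* is that of the span of its periods. A *direction* is a sum of periods that uses each of them at least once.

**Definition 4.** A linear set $L$ of size at most $s$ is *$s$-good* for $R$ if the following holds for every $z\in L$ and every direction $w$. With $t=f(s+|z|+|w|)$, there is $1\le Q\le t$ such that, for all $N\ge1$, the point $z+NQw$ is in $R$ and costs at most $Nt$.

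The set $L$ is *anchored* if moreover its base is in $R$ and costs at most $s$.

The set $R$ is *$f$-tame* if every $r\in R$ that satisfies a constraint $\varphi$ lies in an $f(|\varphi|)$-good set all of whose points satisfy $\varphi$.

Tameness is preserved by finite unions. It is preserved by intersection with a constraint $\psi$, at the price of adding $O(|\psi|)$ to the argument of $f$. The next lemma is proved in the appendix.

**Lemma 5.** Let $R$ be $f$-tame. After replacing $f$ by a fixed iterate, the good sets can be chosen anchored, and $R\times\mathbb N$ and the projections of $R$ are tame. Here a projected point has the least cost of its preimages.

**Part 2.** We now show that tameness survives iteration. A relation on $\mathbb N^D$ is *monotone* if adding $(v,v)$, with $v\in\mathbb N^D$, to one of its pairs gives a pair of the relation of no greater cost.

**Lemma 6.** Consider an automaton with at most $n$ states and edges, whose edges carry monotone $f$-tame relations on $\mathbb N^D$, where $f=F_h^c$ and $h\ge2$. The relation defined by the paths between two given states, with least total cost, is $F_{h+D}^{O(c+n)}$-tame.

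*Proof.* Fix a path $(q_0,\mathbf c_0),\dots,(q_\ell,\mathbf c_\ell)$ such that $(\mathbf c_0,\mathbf c_\ell)$ satisfies $\varphi$. By Theorem 2, this pair lies in a linear set $\Lambda$ of elementary size whose points satisfy $\varphi$.

*Decompositions.* A decomposition cuts the path into *segments*, possibly without steps, separated by single steps called *bridges*. Every step has a *label*: an anchored good set, for the relation of its edge, that contains the step.

Every segment has a set $\Phi$ of *frozen* coordinates. The *vertex* of a position $i$ of the segment is $(q_i,\mathbf c_i|_\Phi)$. Steps with the same end vertices, edge and label form one *arc*. We require that this graph be strongly connected, and that each of its labels be constant on the frozen coordinates of both source and target.

Any stretch of steps can be *recut* into strongly connected segments by making a bridge of every step between two different strongly connected components of its graph. There are fewer such steps than vertices. Initially we label all steps using the trivial constraint, freeze nothing, and recut.

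The *size* $s$ of a decomposition bounds the unary descriptions of $\Lambda$, the graphs and the bridges, and is such that all labels are anchored and $s$-good. To *relabel* a step inside a linear set is to apply tameness with that set as the constraint. There are only exponentially many linear sets of a given size, so relabelling inside small sets keeps the graphs small.

*Equations.* The *effect* of a pair $(u,u')$ is $u'-u$. We introduce the following unknowns over $\mathbb N$:

- the entry and exit vectors of every segment;
- a count $x_e$ for every arc $e$, and a count $y_{e,p}$ for every period $p$ of its label;
- a coefficient for every period of a bridge label or of $\Lambda$.

In each segment, the equations say that the $x_e$ form a unit flow from the entry vertex to the exit vertex, and that the entry vector agrees with the entry vertex on $\Phi$. They also say that exit minus entry is the effect of $\sum x_eb_e+\sum y_{e,p}\,p$, where $b_e$ is the base of the label of $e$. Finally, each bridge pair, and the outermost pair, equals the base plus the periods with their coefficients.

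The path yields a solution. By Theorem 2 it is a small solution $\sigma_0$ plus homogeneous solutions. Call an unknown *free* if it is positive in some homogeneous solution over $\mathbb N$, and *bound* otherwise. Bound unknowns have small values on the path. We shall use the following fact.

$(*)$ A rational homogeneous solution that is nonnegative on the bound unknowns vanishes on them.

Indeed, we can add a large homogeneous solution that is positive on all free unknowns, and then clear denominators.

*Pumping cycles.* A *concrete step* along an arc is a pair that belongs to both its label and its relation. Its *weight* is one plus its norm plus its cost. We run a path of concrete steps from a vector by adding their effects. The path is *enabled* on coordinate $i$ if the value of $i$ before each step $(u,u')$ is at least $u(i)$.

Frozen coordinates are always enabled. A concrete path of total weight $\omega$ changes each coordinate by at most $\omega$, and is enabled on those that start at $\omega$ or above. By monotonicity, a concrete path enabled on all coordinates is a path of the automaton.

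For a segment, let $J$ be the set of unfrozen coordinates whose entry unknown is bound.

**Claim.** There is a small $H$ with the following property. If every coordinate of $J$ reaches $H$ somewhere in the segment, then some concrete cycle $\alpha$ of small weight at the entry vertex is enabled on $J$ from the entry vector and strictly increases every coordinate of $J$.

Let $C$ be small and exceed the entry values on $J$ plus the weight of any simple path of bases. We define small numbers $0=\omega_0\le\omega_1\le\cdots$, put $H_j=C+\omega_{j-1}$, and prove the following by induction on $j$. Suppose $|J'|=j$ and every coordinate of $J'$ reaches $H_j$ at or after position $t$. Then a concrete path of weight at most $\omega_j$ from the vertex of $t$ is enabled on $J'$ from $\mathbf c_t$, and ends at $C$ or above on $J'$.

For $j=0$ take the empty path. Otherwise let $t'\ge t$ be the first position at which some $i\in J'$ is at least $H_j$. Between $t$ and $t'$, delete the loops between positions that agree on their vertex and on $J'$. A small number of steps remain.

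Replace each of them by a small concrete step along the same arc that keeps the entries below $H_j$ unchanged and keeps the other entries at least $H_j$. The base of an anchored good set for this constraint is such a step. At the end, every coordinate of $J'$ agrees with $\mathbf c_{t'}$ or is at least $H_j$. Append the path given by induction for $J'\setminus\{i\}$ and $t'$. On the coordinates that are at least $H_j$, it is enabled and ends at $C$ or above. This completes the induction.

To prove the claim, take $H=H_D$ and $J'=J$, and return to the entry vertex along bases. Reversing time gives a symmetric cycle $\beta$ at the exit vertex.

*Refinements.* For a segment, let $V\subseteq\mathbb Q^D$ be the space of effects of rational circulations $(x_e)$ with arbitrary rational counts $(y_{e,p})$. Let $\rho_j$ be the sum of $1+D-|\Phi|$ over the segments with $\dim V=j$. To $\rho_0$ we also add the dimensions of the bridge labels. We may assume that all $\rho_j$ are at most $s$.

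Each of the following operations lexicographically decreases $(\rho_D,\dots,\rho_0)$ and yields a decomposition whose size is small in $s$.

1. *A bridge has a bound coefficient.* Fix its bound coefficients at their values on the path, and relabel it inside the resulting set. By $(*)$, a bound period is not in the span of the free ones, so the dimension drops.

2. *A segment has a bound count.* Only a small number of its steps use an arc or a period whose count is bound. Make them bridges. Relabel every other step inside the set generated by its base and its free periods, and recut.

   The new spaces lie in the space $V'$ of effects of circulations supported on free counts. By strong connectivity, there is a circulation $\kappa$ with all counts positive. If its effect were in $V'$, subtracting a circulation with that effect and free support would contradict $(*)$. Hence $V'\subsetneq V$.

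3. *An unfrozen coordinate $i$ stays below $H$ in a segment.* Freeze it, relabel each step inside its label with both values of $i$ fixed, and recut.

   The new spaces lie in $\{v\in V:v(i)=0\}$. If this is a proper subspace, the rank drops. Otherwise, positions with the same old vertex have the same value of $i$. The segment then remains strongly connected, and $|\Phi|$ grows.

*Termination.* Let $g_0=F_h^{c_0}$, with $3\le c_0=O(c)$, bound the growth of the size in one refinement. Assume $s\ge c_0$. Let $g_j(s)$ bound the size after a sequence of refinements that leaves $\rho_D,\dots,\rho_j$ unchanged, followed by at most one more refinement.

While the higher entries are unchanged, $\rho_j$ changes at most $s$ times. So we may take $g_{j+1}(s)=g_j^{s+1}(s)$. By (1) and induction,
$$g_{j+1}(s)\le F_{h+j+1}\bigl(s+c_0(s+1)\bigr)\le F_{h+j+1}^2(s).$$
Initially $\rho_D\le(D+1)n$. The process therefore stops at a decomposition of size $F_{h+D}^{O(c+n)}(|\varphi|)$. In it, all counts and bridge coefficients are free, and every segment has its cycles $\alpha$ and $\beta$.

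*The good set.* Take the linear set with base $\sigma_0$ and all minimal homogeneous solutions as periods. Let $L$ be its projection on the outermost pair. Then $(\mathbf c_0,\mathbf c_\ell)\in L\subseteq\Lambda$.

Let $z\in L$ and let $w$ be a direction. From now on, "small" refers to $s+|z|+|w|$. Lift $z$ to a small solution $\sigma$ that agrees with $\sigma_0$ on the bound unknowns. Lift $w$ to a small homogeneous solution $\eta$ that is positive on all free unknowns.

Choose a small $Q_1$ that exceeds the sum of the weights of $\alpha$ and $\beta$ in every segment. In each segment, subtract the counts of $\alpha$ and $\beta$ from those of $Q_1\eta$. This leaves a circulation $\gamma$ with all counts positive. For every arc $e$ put
$$w_e=\sum_p\gamma(y_{e,p})\,p,\qquad z_e=b_e+\sum_p\sigma(y_{e,p})\,p.$$
By goodness there is a small common $Q_2$ such that all $b_e+Q_2w_e$ and $z_e+Q_2w_e$ are concrete steps of small weight. We also choose it so that, for every $N\ge1$, the bridge pairs of $\sigma+NQ_1Q_2\eta$ belong to their relations, with cost a small multiple of $N$.

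Euler's theorem gives a concrete cycle $\theta$ at the exit vertex with counts $Q_2\gamma$, and a concrete path $\tau$ from entry to exit with counts $\sigma+Q_2\gamma$. One traversal of each arc $e$ uses $b_e+Q_2w_e$ in $\theta$ and $z_e+Q_2w_e$ in $\tau$. All other traversals use $b_e$. The path
$$\alpha^{NQ_2}\,\tau\,\theta^{N-1}\,\beta^{NQ_2}$$
has the counts of $\sigma+NQ_1Q_2\eta$, so it joins the entry and exit vectors of that solution.

On an unfrozen coordinate, $\alpha^{NQ_2}$ is enabled and ends at $N$ or above. For coordinates of $J$ this follows from the claim, and the others start at $NQ_1Q_2$ or above. Symmetrically, $\beta^{NQ_2}$ is enabled and starts at $N$ or above. The values between the copies of $\theta$ form an arithmetic progression. Hence the whole path is enabled once $N\ge N_0$, where the small number $N_0\ge1$ bounds the weight of $\tau\theta$ in every segment.

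The total cost is a small multiple of $N$. Thus $Q=N_0Q_1Q_2$ shows that $L$ is good. ∎

**Corollary 7.** $\mathrm{Reach}(d,k)$ is in $\mathbf F_{2d(k-1)+3}$.

*Proof.* Let $n$ be the input size. Let $R_X^j$ relate the markings connected by a word of $L(X^{[j]})$, with the least size of a tree as cost. We show that $R_X^j$ is $F_{2+2dj}^{O(n)}$-tame. For $j=0$ it is defined by a constraint and has cost one, so Theorem 2 suffices.

For $j>0$, the nodes annotated $j$ form a branch. We follow this branch and record the markings before and after each node. A production $X^{[j]}\to Y^{[j-1]}Z^{[j]}$ changes the first marking by $R_Y^{j-1}$. A production $X^{[j]}\to Y^{[j]}Z^{[j-1]}$ changes the second by the inverse of $R_Z^{j-1}$.

These relations on $\mathbb N^{2d}$ are monotone, and tame by Lemma 5. Apply Lemma 6 with $D=2d$, constrain the last pair by a terminal production, project on the first pair, and take the union over the terminal productions. This gives $R_X^j$.

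Finally, use the constraint that fixes the two input markings. Its good set is a single point. So a positive instance has a tree of size $F_{2+2d(k-1)}^{O(n)}(n)\le F_{3+2d(k-1)}(O(n))$, and exhaustive search finds it. ∎

## 4 From bounded counter machines to PN reachability along fiCFL

In this section a *program* is a finite automaton whose edges add vectors to nonnegative counters. The instruction **loop** repeats its body any number of times. We first build a program that computes a fast-growing function with many counters, and then fit it into few places.

**Constructing the programs $P_i$:** The counters are $x,t,u$ and $a_j,c_j$ for $0\le j\le i$. The program $P_0$ is `a_0 += 2`. For $i\ge1$, the program $P_i$ is:

```
loop (a_0 -= 1, a_i += 1);  a_i += 2
loop
    a_i -= 1
    loop (x   -= 1, t += 2,                c_i -= 1)
    loop (c_0 -= 1, u += 2,                c_i -= 1)
    loop (t   -= 8, x += 1, c_{i-1} += 15, c_i -= 8)
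    loop (u   -= 1, c_{i-1} += 2,          c_i -= 1)
    P_{i-1}
```

Let $B_0(n)=n+2$ and $B_i(n)=B_{i-1}^{n+2}(0)$. Then $B_1(n)=2n+4$, and $B_i\ge F_i$ for $i\ge1$ by induction. For $M>0$ we define two valuations, in which all other counters are zero:
$$\begin{aligned}\mathrm{In}_i(n,M)&:\quad a_0=n,\quad x=M/4^{n+2},\quad c_i=M-x;\\ \mathrm{Out}(n,M)&:\quad a_0=n,\quad x=M/4^{n},\quad c_0=M-x.\end{aligned}$$

**Lemma 8.** Every run of $P_i$ from $\mathrm{In}_i(n,M)$ that ends with $c_1=\dots=c_i=0$ ends in $\mathrm{Out}(B_i(n),M)$. In such a run, every execution of a subprogram $P_j$ leads, on its own counters, from some $\mathrm{In}_j(n',M')$ to $\mathrm{Out}(B_j(n'),M')$. Such a run exists if $4^{B_i(n)}$ divides $M$.

*Proof.* The proof is by induction on $i$, and the case $i=0$ is immediate.

Let $\mu=x+t+u+c_0+\dots+c_{i-1}$. The program $P_{i-1}$ preserves $\mu$, and $P_i$ preserves $\mu+c_i$. In a round of the outer loop, the first two inner loops at most double $\mu$, and so do the next two. The factor is exactly $4$ only if the round starts with $\mu=x+c_0$ and the four loops empty $x$, $c_0$, $t$ and $u$ respectively.

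There are at most $n+2$ rounds, and $\mu$ must grow from $M/4^{n+2}$ to $M$. So the first line empties $a_0$, there are exactly $n+2$ rounds, and each has factor $4$. In particular, every execution of $P_{i-1}$ ends with $c_1=\dots=c_{i-1}=0$. For the last execution this is the hypothesis.

On the counters of $P_{i-1}$, the first round starts in $\mathrm{Out}(0,M/4^{n+2})$. The four loops turn $\mathrm{Out}(n',M')$ into $\mathrm{In}_{i-1}(n',4M')$. By induction the round ends in $\mathrm{Out}(B_{i-1}(n'),4M')$. This proves the first two statements.

Each value of $x$ at the start of a round or of a subprogram is a power of $4$ times its final value. If the final value is an integer, all divisions are exact and the run exists. ∎

**Constructing a language that reuses places:** A grammar can execute a program twice, forwards on some counters and then backwards on the others. The two executions can use the same places.

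**Lemma 9.** Let $L$ be a language of index $k$ over vectors on a set $S$ of places. Let $Z\subseteq S$, and let $U$ be a set of further counters with $|U|\le|Z|$. Let $P$ be a program over $S\cup U$ that may also have *call* edges, each of which fires a word of $L$.

There is a language $L'$ of index $k+1$ over $S$ and one new place $r$ with the following property. For every $\mathbf m\in\mathbb N^S$ that vanishes on $Z$, the language $L'$ leads from $(\mathbf m,0)$ to $(\mathbf m',\varrho)$ if and only if $\varrho=0$, the marking $\mathbf m'$ vanishes on $Z$, and $P$ leads from $(\mathbf m,\mathbf 0_U)$ to $(\mathbf m',\mathbf 0_U)$. If $P$ has no calls, then $L'$ has index $2$.

*Proof.* Fix an injection of $U$ into $Z$. For $v\in\mathbb Z^S$, let $\hat v$ add $v$ on $S$ and $-2\sum_{z\in Z}v(z)$ on $r$. For $w\in\mathbb Z^U$, let $\check w$ subtract $w$ from the corresponding places of $Z$ and add the sum of the entries of $w$ to $r$. Let the variable $\hat B$ generate $L$ with every $v$ replaced by $\hat v$. Writing $r^\pm$ for adding $\pm1$ to $r$, we take
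$$\begin{aligned}A&\to r^+A\,r^-\mid Y_{\mathrm{init}}, \qquad Y_{\mathrm{fin}}\to\varepsilon,\\ Y_p&\to\hat v\,Y_q\,\check w\quad\text{for each edge from $p$ to $q$ that adds $(v,w)$},\\ Y_p&\to\hat B\,Y_q\quad\text{for each call from $p$ to $q$}.\end{aligned}$$
Put these productions in binary form and always expand the side variable first. This gives the stated index.

A word consists of $(r^+)^N$, the $S$-part of a path of $P$, its $U$-part reversed and negated, and $(r^-)^N$. Suppose it fires. Let $z_1$ be the number of tokens in $Z$ after the $S$-part, and let $z_2$ be that number at the end. The final value of $r$ is
$$-2z_1+(z_1-z_2)=-z_1-z_2.$$
It is nonnegative, so $z_1=z_2=\varrho=0$. The reversed and negated $U$-part therefore runs from zero to zero, and so does the $U$-part itself. Together with the $S$-part, this is the required run of $P$.

Conversely, such a run of $P$ gives a word that fires when $N$ is large enough. ∎

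Fix $m\ge3$ and $2\le k\le m$. Put $e=m-k+1$, $h_0=e$ and $h_j=h_{j-1}+e+j-1$. Define
$$C=\{x,t,u,a_0,c_0\},\qquad Z_1=\{a_1,c_1,\dots,a_e,c_e\},\qquad Z_{j+1}=Z_j\cup\{c_{h_j},r_j\},$$
where the places $r_j$ are new. Then $|Z_j|=2(e+j-1)$.

**Lemma 10.** For $1\le j<k$ there is a language $L_j$ of index $j+1$ over $C\cup Z_{j+1}$ such that:

1. from a marking supported on $C\cup\{c_{h_j}\}$, it reaches only markings supported on that set, and $P_{h_j}$ connects the same two valuations;
2. it leads from $\mathrm{In}_{h_j}(n,M)$ to $\mathrm{Out}(B_{h_j}(n),M)$ whenever $4^{B_{h_j}(n)}$ divides $M$.

*Proof.* Take $P_{h_j}$ and, if $j>1$, replace its subprogram $P_{h_{j-1}}$ by a call to $L_{j-1}$. Apply Lemma 9 with
$$S=C\cup Z_j\cup\{c_{h_j}\},\qquad Z=Z_j,\qquad U=\{a_i,c_i:h_{j-1}<i\le h_j\}\setminus\{c_{h_j}\}.$$
This is possible since $|U|=|Z_j|-1$.

For $j>1$, only the calls touch $Z_j\setminus\{c_{h_{j-1}}\}$. By item 1 for $j-1$, these places are empty before and after every call, and every call can be replaced by a run of $P_{h_{j-1}}$. This gives item 1. For item 2, take the run of Lemma 8 and realize its calls by item 2 for $j-1$. For $j=1$, both items follow directly from Lemmas 8 and 9. ∎

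**Corollary 11.** $\mathrm{Reach}(2m+5,k)$ and $\mathrm{Reach}(2m+5,\infty)$ are $\mathbf F_h$-hard for $h=km-(k-1)(k+2)/2$.

*Proof.* We have $h=h_{k-1}\ge3$, and $L_{k-1}$ uses $5+|Z_k|=2m+5$ places.

Counter machines simulate Turing machines with elementary overhead, so the following problem is $\mathbf F_h$-hard [16]. Given $n$ and a deterministic two-counter machine that starts and halts with empty counters, and is promised to halt within $F_h(n)$ steps, does it accept?

We surround $L_{k-1}$ by two regular languages, which preserves the index, and take both markings to be zero. The prefix adds $n$ to $a_0$. It then adds, one or more times, $1$ to $x$ and $4^{n+2}-1$ to $c_h$. The suffix does not touch $c_h$. By Lemmas 8 and 10, in a successful run the suffix starts in $\mathrm{Out}(b,M)$ with $b=B_h(n)\ge F_h(n)$. Every positive multiple $M$ of $4^b$ can be obtained.

The suffix keeps the counters of the machine in two places $z_1,z_2$ of $Z_1$. Increments take a token from $x$, and decrements return one. A zero test of $z_1$ is simulated as follows, and $z_2$ is treated symmetrically.

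```
a_0 -= 1
loop (x   -= 1, t += 2,           c_0 -= 1)
loop (z_2 -= 1, t += 1, u += 1,   c_0 -= 1)
loop (t   -= 1, x += 2,           c_0 -= 1)
loop (u   -= 1, x += 1, z_2 += 1, c_0 -= 1)
```

After acceptance, the suffix performs any number of further tests and then empties $x$.

Let $\nu=x+t+u+z_1+z_2$. Until the last phase, $\nu+c_0=M$. A test multiplies $\nu$ by at most $4$. Equality forces the tested counter to be zero and the other counter to be restored. Emptying $c_0$ requires a total factor $4^b$ from at most $b$ tests, so every test is faithful.

Conversely, an accepting computation can be simulated once $M/4^b\ge F_h(n)$. ∎

## 5 From one-place reachability along CFL to linear equations

In this section $d=1$ and the grammar is arbitrary. Using repeated doubling, we may assume that the terminals are $-1,0,+1$ and that both markings are $0$. We also assume that each of the $n$ variables derives a word. Let $M=2^{n(n+1)}$. A number is *moderate* if it is at most $M^c$ for an absolute constant $c$.

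The *effect* $\mathrm{eff}(s)$ of a node is the sum of the terminals below it. An initial value determines the *input* and *output* of every node, and the smaller of the two is its *floor*. A tree is *valid* if all these values are nonnegative. A valid tree is *minimal* if no smaller valid tree has the same root variable, input and output. Subtrees of minimal trees are minimal. Reversing all words and negating the terminals exchanges inputs with outputs; we call this *mirroring*.

A *pump* is given by a node $s$ and a proper descendant $s'$ with the same variable. It consists of the subtree of $s$ without the subtree of $s'$. It can be cut out, or inserted at any node with that variable. The next lemma ignores validity and is proved in the appendix.

**Lemma 12.** Let $T$ have effect $e$.

1. By successively cutting pumps with at most $M$ leaves, $T$ can be reduced to size at most $M$ without losing a variable. If $|e|>M$, the effect of one of these pumps has the sign of $e$.
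2. For every $g\ge1$, some tree with the same root and variables has size at most $gM$ and effect congruent to $e$ modulo $g$.
3. Some tree with the same root has effect $e$ and size at most $M|e|+4M^4$.

Item 3 has the following consequence.

$(\star)$ A minimal tree of effect $e$ has size or input at most $M|e|+4M^4$. In either case it is valid from that number.

**Part 1.** We show that large effects can be lowered exactly. To do so, we must protect parts of a tree while shrinking the rest.

A *$c$-tree* has at most $c$ *pinned* nodes. A pinned leaf may be a *block*: it stands for a whole subtree that has effect in $[-c,c]$ and is valid from input $c$. Blocks count as single leaves and are never altered internally. A part of a tree is *unpinned* if it contains no pinned node.

Fix $D\ge M$ and $H$, and put $\ell_D=n(2nD+1)$ and $\Gamma_D=\ell_DM$. In a valid tree, let $\lambda$ be the last leaf with input below $H$. The subtrees hanging from the branch to $\lambda$ are *left* or *right* subtrees. If there is no such leaf, the whole tree counts as a right subtree. A *reduction* is one of the following operations:

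- (i) cutting a pump with at most $nM$ leaves inside a right subtree;
- (ii) replacing a left subtree of effect below $-D$ by a tree of size at most $M$;
- (iii) cutting a pump $(s,s')$ that spans at most $\ell_D$ edges of the branch, where the input of $s'$ is at most that of $s$, its left subtrees have effect at least $-D$, and its right subtrees have at most $M$ leaves.

An unpinned reduction makes the tree smaller. It does not lower the input of any remaining leaf up to $\lambda$. It lowers later inputs, and the output of the root, by at most $\Gamma_D$. In (ii) the new subtree is valid, since its input exceeds $M$. The changes caused by disjoint reductions add up.

**Lemma 13.** Let $c,D,H,P$ be moderate.

1. A $c$-tree without $P$ disjoint unpinned pumps of at most $nM$ leaves has a moderate number of leaves.
2. There is a moderate $K$ such that every valid $c$-tree with output at least $K$, and with all node effects at least $-c$, has $P$ disjoint unpinned reductions.

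*Proof.* Put $P'=P+c$. Among $P'$ disjoint pumps or reductions, at least $P$ are unpinned.

For item 1, call a node *big* if it has more than $M$ leaves. Its subtree then contains a pump with at most $M$ leaves, so there are fewer than $P'$ lowest big nodes. The big nodes therefore form fewer than $2P'$ chains, in which every node but the last has exactly one big child. Any $n+1$ consecutive nodes of a chain give a pump with at most $nM$ leaves. Thus each chain has fewer than $(n+1)P'$ nodes, and item 1 follows.

For item 2, suppose there are fewer than $P$ such reductions. By item 1, every right subtree has a moderate number of leaves. Divide the branch into windows of $\ell_D$ edges, the last one possibly shorter. Call a window *special* if it is the last one, or if it contains a reduction, counting those in its hanging subtrees. At most $P'$ windows are special. Across each of them the input falls by at most $\ell_Dc$.

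In any other window, left subtrees have effect at least $-D$ and right subtrees have at most $M$ leaves. Since (iii) does not apply, the input strictly increases between any two nodes with the same variable. By erasing loops, we see that no part of the window lowers the input by more than $nD$. Some variable occurs at least $2nD+2$ times in the window, and the input rises by at least $2nD+1$ between its first and last occurrences. Hence the window raises the input.

The input is nonnegative at the root and below $H$ at $\lambda$. So there are at most $H+P'\ell_Dc$ windows that are not special. The branch thus has moderate length, the number of leaves after $\lambda$ is moderate, and so is the output. Choose $K$ above this bound. ∎

Put $\Gamma=\Gamma_M$. A $c$-tree is *robust with step $g\ne0$* if its pinned nodes form $\Gamma$ disjoint pumps of effect $g$, and it is valid whichever of these pumps are cut. We call the resulting trees its *variants*. Note that $|g|\le c^2$, and that passing to a variant changes the input of a leaf by at most $c^2$.

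**Lemma 14.** For every moderate $c$ there is a moderate $K$ with the following property. Let a robust $c$-tree have step $g$ and effect $e$. Let $K\le e'<e$ with $e'\equiv e\pmod g$. Then some smaller valid tree with the same root variable and input has effect $e'$.

*Proof.* Put $e_0=e'$ if $g>0$, and $e_0=e'-\Gamma|g|$ otherwise. If the effect is $e_0+j|g|$ with $0\le j\le\Gamma$, cutting pinned pumps brings it to $e'$. It therefore suffices to shrink a robust tree with $j>\Gamma$, keeping it robust and keeping its effect in $e_0+|g|\mathbb N$. We use the fact that any $|g|$ integers have a nonempty subfamily whose sum is divisible by $g$.

Let $c_1$ be the bound of Lemma 13(1) for $P=|g|$, and put $c_2=c_1c+c^2+c$. Suppose first that some node has effect below $-c_2$, and hence input above $c_2$. In its subtree, repeatedly cut nonempty families of disjoint unpinned pumps whose total effect is divisible by $g$, until at most $c_1$ leaves remain. The effect of the subtree has then risen by a multiple of $g$. In every variant, its remaining leaves have input at least $c$, and later values have risen. So the new tree is robust.

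Otherwise, apply Lemma 13(2) with $c_2$ in place of $c$, and with $D=M$, $P=|g|$ and $H=c^2+c+\Gamma|g|$. Perform a nonempty subfamily of the resulting reductions whose total change of effect is divisible by $g$. The effect falls by at most $\Gamma|g|$.

In every variant, the leaves after $\lambda$ keep an input of at least $c$, and the other inputs do not fall. A subtree replaced by (ii) occurs whole in every variant, so its input there exceeds $M$. Again the new tree is robust. ∎

**Lemma 15.** There are moderate $D$ and $K$ such that every minimal tree of effect $e\ge K$ has the following properties.

1. All its nodes have effect at least $-D$.
2. It has a *modulus* $g\in[1,K]$: for every $e'\equiv e\pmod g$ with $K\le e'<e$, some smaller valid tree with the same root variable and input has effect $e'$.

*Proof.* Put $D=M^2+\Gamma M$. Suppose a node has effect below $-D$. Its size and input then exceed $D$. Lemma 12 gives a pump with at most $M$ leaves and effect $g\in[-M,-1]$. It also gives a replacement for the subtree with the same variables, size at most $M^2$ and the same effect modulo $g$.

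Insert $\Gamma$ copies of the pump into the replacement and pin them. The result has size at most $D$. So the whole tree has become smaller and robust, and its effect has risen by a multiple of $g$. Lemma 14 restores the effect $e$, which contradicts minimality. This proves item 1.

Now apply Lemma 13(2) with this $D$ and with $H=\Gamma\Gamma_D+1$. By item 1, no reduction has type (ii). The pumps of types (i) and (iii) have effects in $[-\ell_D(D+M),\Gamma_D]$. For a suitable moderate $P$, we obtain $\Gamma$ disjoint ones with the same effect $g$. Any of them can be cut while preserving validity, and $g\ne0$ by minimality.

The left subtrees within a pump of type (iii) have effects in $[-D,\ell_DD]$. By $(\star)$ they are valid from a moderate input. Turn them into blocks and pin the $\Gamma$ pumps. We get a robust $c$-tree with $c$ moderate, and Lemma 14 gives item 2 with modulus $|g|$. ∎

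By mirroring, the same holds for effects at most $-K$, with the output fixed instead of the input. In both cases the floor is preserved.

**Part 2.** We now describe a minimal tree from $0$ to $0$.

**Lemma 16.** There is a moderate $\rho$ such that, for every $W\ge1$, the following holds in a minimal tree from $0$ to $0$. A node whose proper ancestors all have floor below $W$ has effect at most $\rho W$ in absolute value, and input and output at most $(2\rho+1)W$.

*Proof.* The absolute effect of a child exceeds that of its parent by at most $2K^2$. Otherwise the two siblings have effects of opposite signs, both above $2K^2$ in absolute value. Let $g_1,g_2$ be their moduli, and move both effects towards zero by $g_1g_2$. If the positive sibling comes first, the two floors are unchanged, and otherwise they rise. The tree stays valid and becomes smaller, a contradiction.

Call an ancestor a *record* if its absolute effect is at least $K$ and exceeds that of all nodes above it. No two records agree on variable, sign, modulus, residue of the effect and floor. Otherwise Lemma 15 would turn the lower one into a smaller replacement for the upper one.

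There are thus at most $2nK^2W$ records. The absolute effect is at most $K+(2nK^2W+1)\,2K^2\le\rho W$ for $\rho=7nK^4$. The last assertion holds because a node shares its input or its output with its parent. ∎

Fix the moderate numbers $S=K+M^2+16nM^3\rho$ and $W=MS+4M^4$. It remains to treat the topmost nodes of floor at least $W$.

A *scheme* describes a valid tree by a moderate number of chains of nodes, joined by binary productions. Each chain is written as $\alpha_0\beta_1^{i_1}\cdots\beta_r^{i_r}\alpha_r$, with words of moderate total length and exponents of moderate bit length. Each subtree hanging from the chains is named by a triple (variable, input, output). This triple must have a valid tree whose values are all moderate, and it may be used at any larger input.

**Lemma 17.** Consider a minimal tree with moderate input and output, floor at least $W$, and effect $e$ with $|e|\le\rho W$. Either it has moderate size, or some valid tree with the same root variable, input and output has a scheme.

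*Proof.* By mirroring, assume $e\ge0$. If $e\le S$, Lemma 12(3) gives a valid replacement of size at most $W$. So let $e>S$.

Let $U$ be the set of nodes whose subtree contains a node of effect above $M$. A *fork* is a node with both children in $U$.

**Case 1: two forks on one branch have the same variable $Y$.** Consider the child of the upper fork that does not lead to the lower one. By Lemma 12(1), its subtree contains a variable $Z$ that has a pump with at most $M$ leaves and effect $g\in[1,M]$.

In the pump between the two forks, shorten the paths to the lower fork and to $Z$, and use trees of size at most $M$ elsewhere. We obtain a pump at $Y$ with at most $2nM$ leaves and a $Z$-node off its branch.

Take the tree of Lemma 12(2) for this $g$, and insert $J=8M\rho g$ copies of the pump at $Y$. The result has size at most $S$ and effect $e_1\equiv e\pmod g$. It has $J$ nodes labelled $Z$ with disjoint subtrees. Distribute $(e-e_1)/g$ copies of the positive pump evenly over these nodes. Each receives at most $M(2\rho W/J+1)\le W/2$ new leaves.

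A prefix of the new word consists of at most $S$ old leaves, some complete groups of new leaves, and at most one incomplete group. Complete groups have nonnegative effect, so the prefix has effect at least $-S-W/2\ge-W$. The new tree is therefore valid. It has effect $e$ and moderate size, so by minimality the given tree has moderate size too.

**Case 2: otherwise.** Every branch has at most $n$ forks. So $U$ consists of fewer than $2^{n+1}$ chains, each ending in a fork or in a node with no child in $U$.

In the subtrees hanging from $U$, all node effects lie in $[-D,M]$, by Lemma 15(1). By $(\star)$, each of their nodes has moderate input or moderate size. Hence each such subtree has a moderate least valid input $a$, and rises only moderately above its input.

Along a chain, the pair (input, output) follows a run of a 2-VASS. A subtree on the left, with effect $e'$ and least valid input $a$, subtracts $a$ from the first counter and then adds $a+e'$. On the right, it subtracts $a+e'$ from the second counter and then adds $a$. The states are the variables, together with an intermediate state for each production, side and pair $(a,e')$ that occur together. This 2-VASS has moderate size, and each of its runs between variables describes a valid chain. By Theorem 3, every chain can be given the required form without changing its ends.

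Now regard the exponents and the values between the factors as unknowns, keeping the input and output of the root fixed. Discard the unused cycles and require the other exponents to be positive. A repeated cycle is executable exactly when its first and last iterations are. So validity of the whole tree, including the joints between chains, is a solvable system of a moderate number of linear constraints with moderate coefficients. After adding slack variables, Theorem 2 gives a solution of moderate bit length. ∎

**Corollary 18.** $\mathrm{Reach}(1,\infty)$ is in NEXPTIME. Every positive instance has a witness with at most $2^{2^{O(n^2)}}$ tokens, and some finite-index instances need doubly exponentially many.

*Proof.* Guess a list of distinct triples (variable, input, output) with moderate entries, ending in $(A,0,0)$. Justify each triple in one of three ways: by a terminal production, by a binary production and two earlier triples, or by a scheme over earlier triples.

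The certificate has exponential size and can be checked in time polynomial in its size. Every justified triple has a valid tree. By Lemmas 16 and 17, a certificate exists for every positive instance, and all values in the resulting tree have moderate bit length. This gives both upper bounds.

For the lower bound we adapt the telescoping fractions of [5]. Let $r_i=1+4^{-i}$, $f_m=r_m$, and $f_i=r_i/r_{i+1}^2$ for $0\le i<m$. Each $f_i=p_i/q_i$ exceeds $1$ and has $O(m)$ bits, and $\prod_if_i^{2^i}=r_0=2$.

The language $Z_i=\{(-q_i)^j(+p_i)^j:j\ge0\}$ multiplies the counter by at most $f_i$, and can do so exactly if and only if $q_i$ divides the counter. The language
$$\bigcup_{N\ge1}(+1)^N\,Z_m^{2^m}\cdots Z_1^2\,Z_0\,(-2)^N$$
has a finite-index grammar of size polynomial in $m$. It leads from $0$ to $0$ with $N=\prod_iq_i^{2^i}$. In any run from $0$ to $0$, every multiplication must be exact. The first $2^m$ multiplications then force $4^{m2^m}$ to divide $N$. ∎

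Corollaries 7, 11 and 18 together prove Theorem 1.

## 6 Conclusion

The level of reachability along languages of index $k$ is proportional to $kd$ for indices up to about half the number of places. With a single place, the index has no such influence, and the problem is in NEXPTIME along every CFL.

Two gaps remain. For one place, the exact complexity lies between PSPACE and NEXPTIME. For many places, our lower bound stops growing at a level of about $d^2/8$, while our upper bound keeps growing with $k$. We conjecture that level $O(d^2)$ suffices for every index, but we have not proved this.

## A Missing Proofs

### A.1 Proof of Lemma 5

*Anchoring.* Let $L=b+\sum_i\mathbb Np_i$ be good and contain $r=b+\sum_in_ip_i$. For some small $Q$, the point $b'=b+Q\sum_ip_i$ is in $R$ and has small cost. The set $L'=b'+\sum_i\mathbb Np_i\subseteq L$ is good and anchored.

Let $\Delta$ be a sufficiently large elementary function of $Q$ and the size of $L$. Suppose that the periods with $n_i\ge\Delta$ span all periods. By Cramer's rule, a positive multiple of each other period is an integer combination of them, with all coefficients of elementary size. Using each of these identities $Q$ times, we rewrite $r$ with all coefficients at least $Q$. Thus $r\in L'$.

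Otherwise, fix the coefficients below $\Delta$. This gives a small linear subset of $L$ that contains $r$ and has smaller dimension. Start again with this subset as the constraint. The dimension can drop only a constant number of times.

*Projection.* Project a good set that contains a preimage of the given point. Points and directions of the projection lift to small points and directions, so the projection is good.

*Product.* Let $(r,a)\in R\times\mathbb N$ satisfy $\varphi$. By Theorem 2, it lies in a small linear set $\Lambda$ whose points satisfy $\varphi$. Choose a good set $L_0\ni r$ inside the projection of $\Lambda$.

Consider the equations, in the coefficients of both sets, which say that a point of $\Lambda$ projects to a point of $L_0$. Decompose a solution for $(r,a)$ by Theorem 2. Take its small part as base and all minimal homogeneous solutions as periods, and let $L\subseteq\Lambda$ be the image of this linear set.

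Every point of $L_0$ lifts to $\Lambda$. So each coefficient of $L_0$ is unbounded among the solutions, and is positive in some minimal homogeneous solution. Directions of $L$ therefore project to directions of $L_0$, and $L$ is good for $R\times\mathbb N$. ∎

### A.2 Proof of Lemma 12

A tree of size above $M$ has a subtree of height exactly $n(n+1)$, and this subtree has at most $M$ leaves. On its longest branch some variable occurs $n+2$ times, which gives $n+1$ disjoint pumps. Choose one occurrence of every variable of the whole tree. One of the pumps contains none of them, so cutting it loses no variable. Repeating this gives a tree $T_0$ of size at most $M$ and proves item 1.

Any subfamily of the pumps that were cut can be inserted into $T_0$. For item 2, take a smallest subfamily with the same total effect modulo $g$. It has fewer than $g$ members.

For item 3, take a smallest subfamily with the same total effect. It has no pump of effect zero. It cannot have both $M^2$ positive and $M^2$ negative pumps. Otherwise some effects $p>0$ and $-q<0$ would each occur $M$ times, and we could drop $q$ pumps of the first kind and $p$ of the second.

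So one sign occurs fewer than $M^2$ times, and the other at most $|e|+M+M^3$ times. The resulting tree has size at most $M|e|+4M^4$. ∎
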